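\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\UU}{\mathcal U}

\title{The Marginal Stability Bound for the Swift--Hohenberg Equation\\ without Exponential Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the propagation speed for the Swift--Hohenberg equation
\[
\partial_tu=P(\partial_x)u-u^3,\qquad P(z)=\eps^2-(1+z^2)^2,
\]
for initial data which need not decay exponentially. If the tail of the data is the Laplace transform of a measure, the bound is determined by the odd sums of points in its support. In particular, for $\eps<1$, tails such as $x^{-\alpha}$ or $1/\log x$ cannot spread faster than the marginal speed $c_*$. For a tail $e^{-\beta x}\cos kx$ the bound is the larger of $c_*$ and the speed of the fastest of finitely many harmonics. For almost all $(\beta,k)$ at which it exceeds $c_*$ it is attained, and the solution converges to a front. A tail $x^{-\alpha}\cos kx$ spreads at most with speed $c_*$ if all odd multiples of $k$ are linearly damped. If one of them is unstable, the front accelerates exponentially, except possibly for countably many $k$. The parameter $\eps$ need not be small, and neither need the data.
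\end{abstract}

\section{Introduction}

The marginal stability conjecture \cite{DL,vS} predicts how fast an unstable state is invaded when the initial disturbance decays rapidly. This paper is about disturbances which do not. For positive solutions of the Ginzburg--Landau equation
\begin{equation}\label{GL}
\partial_tu=\partial_x^2u+u-u^3
\end{equation}
their effect is well understood. The linear part turns a tail $e^{-\beta x}$ into $e^{-\beta x+(1+\beta^2)t}$, which moves with speed $\beta+1/\beta$. This is the speed of the front when $\beta<1$, while steeper data give the speed $2$ \cite{AW,B}. Data which decay more slowly than every exponential produce accelerating fronts \cite{HR}. Thus the size of the tail decides everything.

We shall see that this is far from true for the Swift--Hohenberg equation
\begin{equation}\label{SH}
\partial_tu=P(\partial_x)u-u^3,\qquad P(z)=\eps^2-(1+z^2)^2,\qquad \eps>0 .
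\end{equation}
For real $s$ and $\ell$ one has
\begin{equation}\label{ReP}
\Re P(s+i\ell)=G(s)-(\ell^2-1-3s^2)^2,\qquad G(s)=\eps^2+4s^2+8s^4 .
\end{equation}
The quotient $G(s)/s$ decreases strictly on $(0,\beta_*]$ to its minimum $c_*$, the marginal speed, where
\begin{equation}\label{star}
\eps^2=4\beta_*^2+24\beta_*^4,\qquad c_*=G'(\beta_*)=8\beta_*+32\beta_*^3 .
\end{equation}
Collet and Eckmann \cite{CE3} proved that data of size $O(e^{-\beta x})$ as $x\to+\infty$ cannot spread to the right faster than
\begin{equation}\label{cbeta}
c_\beta=\inf_{0<\gamma\le\beta}G(\gamma)/\gamma .
\end{equation}
This bound ignores the oscillations of the tail, and it diverges as $\beta\to0$.

Later work has mostly dealt with steep data. Ebert, Spruijt and van Saarloos \cite{ESvS} shortened the argument of \cite{CE3} and extended it to other equations. Selection of marginally stable fronts has been proved for classes of equations without a maximum principle, see \cite{AS,ACR} and the review \cite{AHS}. For \eqref{SH} with small $\eps$, modulated fronts were constructed in \cite{CE1,EW}, and their stability under small perturbations was studied in \cite{ES}. The linear prediction $\Re P(z)/\Re z$ for the speed of a tail $e^{-zx}$ is discussed in \cite{vS}. That nonlinear resonances between modes can set a spreading speed was shown, for localized data, by Faye, Holzer and Scheel \cite{FHS}. We know of no earlier finite bound on the speed for \eqref{SH} in the absence of exponential decay.

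In rough terms, our main result is this. \emph{Suppose that
\[
u_0(x)=\int e^{-zx}\,\dd\mu(z)+O(e^{-\beta_*x})\qquad(x\to+\infty),
\]
where the complex measure $\mu$ has its mass in the strip $0<\Re z<\beta_*$. Let $\Lambda$ be the set of sums of an odd number of points of $\operatorname{supp}\mu$ which have real part less than $\beta_*$. If $P<0$ wherever the closure of $\Lambda$ meets the imaginary axis, then the solution spreads to the right at most with the finite speed}
\begin{equation}\label{informal}
\max\Bigl\{c_*\,,\ \sup_{z\in\Lambda,\ \Re z>0}\frac{\Re P(z)}{\Re z}\Bigr\}.
\end{equation}
The support may reach the imaginary axis, so the decay can be arbitrarily slow. For tails $a(x)\cos kx$ we also prove matching lower bounds, and convergence to a front. Three consequences are:
\begin{itemize}
\item[a)] For $\eps<1$, the tails $x^{-\alpha}$ and $1/\log x$ spread at most with speed $c_*$. The smaller tail $x^{-\alpha}\cos x$ gives a front at distance of order $e^{\eps^2t/\alpha}$.
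\item[b)] Among the tails $e^{-\beta x}\cos kx$ with $\beta<\beta_*$ and $k\ge0$, the bound \eqref{cbeta} is attained for $k^2=1+3\beta^2$ and for no other $k$.
\item[c)] The sums in $\Lambda$ are needed. There are data for which the linearized equation spreads at most with speed $c_*$, while \eqref{SH} spreads as fast as one likes. This happens although the term $-u^3$ is absorbing.
\end{itemize}

\begin{remark}
The exact statements are Theorems \ref{main}, \ref{cm} and \ref{front}. We prove no lower bound when \eqref{informal} equals $c_*$, and we do not describe the pattern far behind the front.
\end{remark}

We use one known fact about \eqref{SH}. If $u_0$ and its first three derivatives are bounded, then the solution exists for all $t>0$ and is bounded uniformly in $x$ and $t$; see \cite{CE2} and Eqs.~(1.8)--(1.9) of \cite{CE3}. By parabolic smoothing, this extends to real, bounded, continuous $u_0$, which we assume throughout. Moreover $\partial_xu$ and $\partial_tu$ are bounded for $t\ge1$. Solutions are understood in the sense of Duhamel's formula.

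The proof has three ingredients:
\begin{itemize}
\item[i)] The weighted $L^2$ estimate of \cite{CE3}, in the Fourier form of \cite{ESvS}. Since $u^3$ is monotone, it also applies to the \emph{difference} between $u$ and an approximate solution. Only this difference has to decay exponentially.
\item[ii)] An approximate solution ahead of the front, obtained by solving \eqref{SH} in a convolution algebra of measures and discarding the exponents with large real part. Expanding in powers of the data and estimating the remainder crudely is an idea familiar from Grenier \cite{G}. Measures on sets of real frequencies closed under addition were used for the Navier--Stokes equations in \cite{GIMS}.
\item[iii)] A monotonicity property of $\Re P$ along horizontal lines. For a tail $a(x)\cos kx$ it reduces the supremum in \eqref{informal} to pure harmonics.
\end{itemize}
Section \ref{other} carries the upper bound over to other equations. The algebra behind iii), and the non-vanishing of an amplitude, are left to the Appendix.

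\section{Comparison with an approximate solution}

Fix $\theta>0$ and $c$ with
\[
2\delta:=c\theta-G(\theta)>0 .
\]
We put $\xi(t)=\xi_0+ct$ and $\|f\|_t=\|e^{\theta(\,\cdot\,-\xi(t))}f\|_{L^2(\mathbb R)}$.

\begin{lemma}\label{compare}
Let $T\ge1$. Let $u$ solve \eqref{SH} and let $V$ solve $\partial_tV=P(\partial_x)V-V^3+R$ on $[0,T]$, where $V$ is real, $R$ is bounded, and $|u|,|V|\le M$. Then for all $x$,
\[
|u(x,T)-V(x,T)|\le Ce^{-\theta(x-\xi(T))}\Bigl(e^{-\delta T}\|u(0)-V(0)\|_0+\sup_{t\le T}e^{-\delta(T-t)}\|R(t)\|_t\Bigr),
\]
with $C$ depending only on $\eps,M,\theta,c$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Conjugation by $e^{\theta x}$ turns $e^{tP(\partial_x)}$ into the Fourier multiplier $e^{tP(i\ell-\theta)}$. Hence \eqref{ReP}, Plancherel's theorem and the Schwarz inequality give, for $t'<t$,
\begin{align}
\|e^{(t-t')P(\partial_x)}f\|_t&\le e^{-2\delta(t-t')}\|f\|_{t'},\label{L2}\\
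\sup_xe^{\theta(x-\xi(t))}|e^{(t-t')P(\partial_x)}f|&\le C(t-t')^{-1/8}\|f\|_{t'}\qquad\text{if }t-t'\le1.\label{Linf}
\end{align}
The difference $w=u-V$ solves
\[
\partial_tw=(P(\partial_x)-Q)w+(Q-q)w-R,
\]
where $q=u^2+uV+V^2$ and $Q=3M^2$. The essential point is that $0\le q\le Q$.

Regard $q$ as given. The Picard iteration for this linear equation converges both in $L^\infty$ and in the weighted norm, so $\|w(t)\|_t$ is bounded on $[0,T]$. By \eqref{L2}, the function $y(t)=e^{(2\delta+Q)t}\|w(t)\|_t$ satisfies
\[
y(t)\le y(0)+\int_0^t\bigl(Qy(t')+e^{(2\delta+Q)t'}\|R(t')\|_{t'}\bigr)\dd t' .
\]
In Gronwall's inequality the constant $Q$ cancels, and we get
\[
\|w(t)\|_t\le e^{-2\delta t}\|w(0)\|_0+\int_0^te^{-2\delta(t-t')}\|R(t')\|_{t'}\,\dd t' .
\]
The assertion follows by inserting this and \eqref{Linf} into Duhamel's formula on $[T-1,T]$.
\end{proof}

\section{Expansion of the tail}

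We now construct $V$. Fix $\gamma>0$ and let $S=\{z:0\le\Re z<\gamma\}$. For complex measures on the closed right half-plane, the norm
\[
[\mu]_\xi=\int(1+|z|)^4e^{-\xi\Re z}\,\dd|\mu|(z)
\]
satisfies $[\mu*\mu']_\xi\le[\mu]_\xi[\mu']_\xi$. We say that $u_0$ \emph{has the tail $\mu$ to order $\gamma$} if $\mu$ is carried by $S$, $[\mu]_0<\infty$, $\mu(\bar E)=\overline{\mu(E)}$ for Borel sets $E$, and
\begin{equation}\label{tail}
u_0(x)=\int e^{-zx}\,\dd\mu(z)+O(e^{-\gamma x})\qquad\text{for }x\ge0 .
\end{equation}
Only large $x$ matter in \eqref{tail}, since both sides are bounded. Let $\Lambda_n$ be the set of points of $S$ which are sums of $n$ points of $\operatorname{supp}\mu$, and let $\Lambda=\bigcup_{n\text{ odd}}\Lambda_n$.

Until Section \ref{other}, the orders $n,n_1,n_2,n_3$ are odd and positive, and $\sum'$ is the sum over $n_1+n_2+n_3=n$. Define measures on $S$ by $\mu_1(t)=e^{tP}\mu$ and, for $n\ge3$,
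\begin{equation}\label{rec}
\mu_n(t)=-\int_0^te^{(t-t')P}\,1_S\,\tau_n(t')\,\dd t',\qquad
\tau_n={\sum}'\mu_{n_1}*\mu_{n_2}*\mu_{n_3}.
\end{equation}
We set $\tau_1=0$. Since $\Re P\le G(\gamma)$ on $S$, these measures depend continuously on $t$ in the norm $[\,\cdot\,]_0$. The functions
\[
U_n(x,t)=\int e^{-zx}\,\dd\mu_n(t)
\]
are real.

Given $c>0$, choose real numbers $h_n$ such that $\Re P(z)-c\Re z\le h_n$ on $\Lambda_n$, and put
\begin{equation}\label{K}
K_1(t)=e^{h_1t},\qquad K_n(t)=\int_0^te^{h_n(t-t')}{\sum}'K_{n_1}K_{n_2}K_{n_3}(t')\,\dd t' .
\end{equation}
Multiplication by $e^{ct\Re z}$ distributes over convolutions. Therefore induction in \eqref{rec} gives the inequalities of measures
\begin{equation}\label{dom}
|\mu_n(t)|\le K_n(t)\,e^{ct\Re z}|\mu|^{*n},\qquad
|\tau_n(t)|\le{\sum}'K_{n_1}K_{n_2}K_{n_3}(t)\,e^{ct\Re z}|\mu|^{*n}.
\end{equation}
In particular $[\mu_n(t)]_{\xi(t)}\le K_n(t)[\mu]_{\xi_0}^n$.

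\begin{proposition}\label{approx}
Let $u_0$ have the tail $\mu$ to order $\gamma$. Let $0<\theta<\gamma$, $2\delta=c\theta-G(\theta)>0$, $\xi_0\ge0$ and $T\ge1$. Assume $\sum_n[\mu]_{\xi_0}^n\sup_{t\le T}K_n(t)\le M$, and put $N(t)=\sum_nK_n(t)[\mu]_{\xi_0}^n$. Then $U=\sum_nU_n$ satisfies $|U(x,t)|\le N(t)$ for $x\ge\xi(t)$, $t\le T$. For $x\ge\xi(T)+1$,
\begin{equation}\label{approxeq}
|u(x,T)-U(x,T)|\le Ce^{-\theta(x-\xi(T))}\Bigl(e^{-\delta T}+\sup_{t\le T}e^{-\delta(T-t)}N(t)\Bigr).
\end{equation}
The constant $C$ depends on $M$, but not otherwise on $\xi_0$ or $T$.
\end{proposition}

\begin{proof}
In the region $x\ge\xi(t)$, $t\le T$, the series for $U$ and for its first four $x$-derivatives converge uniformly, and their sums are bounded by $N(t)$. Since $P$ is even, \eqref{rec} gives
\[
\partial_tU_n=P(\partial_x)U_n-\int_Se^{-zx}\,\dd\tau_n .
\]
So the series for $\partial_tU$ converges uniformly as well. As $U^3=\sum_n\int e^{-zx}\dd\tau_n$, we obtain from \eqref{dom}
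\[
|\partial_tU-P(\partial_x)U+U^3|=\Bigl|\sum_n\int_{\Re z\ge\gamma}e^{-zx}\,\dd\tau_n\Bigr|\le N(t)^3e^{-\gamma(x-\xi(t))}.
\]
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $V=\chi(x-\xi(t))U$. The cutoff adds to the residual only terms which are supported in $0\le x-\xi(t)\le1$ and bounded by $CN(t)$. Because $\theta<\gamma$, the residual $R$ of $V$ therefore obeys $\|R(t)\|_t\le CN(t)$.

At $t=0$ we have $U=\int e^{-zx}\dd\mu$. Thus $u_0-V(0)$ is bounded for $x\le\xi_0+1$, and it is at most $Ce^{-\gamma x}\le Ce^{-\gamma(x-\xi_0)}$ in modulus for larger $x$. Hence $\|u_0-V(0)\|_0\le C$ uniformly in $\xi_0$, and Lemma \ref{compare} gives \eqref{approxeq}.
\end{proof}

To sum the series we use the numbers $b_1=1$, $b_n=B\sum'b_{n_1}b_{n_2}b_{n_3}$, where $B>0$ will be chosen later. They satisfy
\begin{equation}\label{catalan}
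\sum_nb_nr^n\le2r\qquad\text{if }r\ge0\text{ and }8Br^2\le1 .
\end{equation}
Indeed, if one partial sum is at most $2r$, the next is at most $r+B(2r)^3\le2r$.

\section{Bound on the speed}

The general bound is the following.

\begin{theorem}\label{main}
Let $u_0$ have the tail $\mu$ to order $\gamma$, and let $c>G(\gamma)/\gamma$. Assume that for some $\kappa>0$,
\begin{equation}\label{hyp}
\Re P(z)\le c\Re z-\kappa\quad\text{on }\Lambda,\qquad\quad
\int_{\Re z=0}(1+|z|)^4\,\dd|\mu|<\tfrac12\sqrt\kappa .
\end{equation}
Then there are $C,\delta_0>0$ such that the solution of \eqref{SH} satisfies
\begin{equation}\label{result}
\sup_{x\ge ct}|u(x,t)|\le Ce^{-\delta_0t}\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{remark}
The case $\mu=0$ gives back the bound \eqref{cbeta}. The case $\gamma=\beta_*$ gives \eqref{informal}. To see this, note that $\Re P(z)-c\Re z$ tends to $-\infty$ at infinity in the strip. So $\kappa$ exists as soon as this function is negative on the closure of $\Lambda$.
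\end{remark}

\begin{remark}
Let $\eps<1$. On the real axis $P\le\eps^2-1$, so we can take $\gamma=\beta_*$ and $\kappa=1-\eps^2$ whenever $\mu$ is carried by that axis. Then \eqref{result} holds for all $c>c_*$. This covers the tails $x^{-\alpha}$, $1/\log x$, and all rational functions vanishing at infinity. One may even add to them a constant of modulus less than $\frac12\sqrt{1-\eps^2}$, so that the data do not decay at all.
\end{remark}

\begin{proof}
Choose $c'<c$ so close to $c$ that $c'>G(\gamma)/\gamma$ and that \eqref{hyp} holds with $c'$ and $\kappa'=\kappa-\gamma(c-c')>0$ in place of $c$ and $\kappa$. Then choose $\theta\in(0,\gamma)$ with $c'\theta>G(\theta)$. We use the preceding section with the speed $c'$ and with $h_n=-\kappa'$. Since
\[
\int_0^te^{-\kappa'(t-t')}e^{-3\kappa't'}\,\dd t'\le\frac{e^{-\kappa't}}{2\kappa'},
\]
induction in \eqref{K} gives $K_n(t)\le b_ne^{-\kappa't}$ with $B=1/(2\kappa')$.

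As $\xi_0\to\infty$, the norm $[\mu]_{\xi_0}$ decreases to the integral in \eqref{hyp}. Fix $\xi_0\ge0$ with $[\mu]_{\xi_0}\le\frac12\sqrt{\kappa'}$. By \eqref{catalan}, Proposition \ref{approx} applies for every $T\ge1$, with $M=\sqrt{\kappa'}$ and $N(t)\le\sqrt{\kappa'}e^{-\kappa't}$. It yields
\[
|u(x,T)|\le Ce^{-\min(\delta,\kappa')T}\qquad\text{for }x\ge\xi_0+c'T+1 .
\]
For large $T$ this half-line contains $[cT,\infty)$.
\end{proof}

We now evaluate the bound for data of the form
\begin{equation}\label{data}
u_0(x)=2a(x)\cos kx+O(e^{-\beta_*x})\qquad(x\to+\infty),\qquad k\ge0 .
\end{equation}
Here $a\not\equiv0$ is completely monotone for large $x$ and tends to $0$. By Bernstein's theorem this means that $a(x)=\int e^{-sx}\dd\nu(s)$ for a positive measure $\nu$ on $[0,\infty)$ with no atom at $0$. Examples are $e^{-\beta x}$, $x^{-\alpha}$, $1/\log x$, and $e^{-x^\alpha}$ with $0<\alpha<1$. Put
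\[
\beta=\min\operatorname{supp}\nu,\qquad z_0=\beta+ik,\qquad\lambda_j=\Re P(jz_0)/j .
\]
We call $j$ \emph{admissible} if it is odd and positive and $j\beta<\beta_*$.

\begin{theorem}\label{cm}
Let $u_0$ satisfy \eqref{data}. If $c>c_*$ and $\lambda_j<c\beta$ for all admissible $j$, then \eqref{result} holds. Thus for $\beta>0$ the speed is at most
\begin{equation}\label{speed}
\max\Bigl\{c_*\,,\ \max_{j\text{ admissible}}\frac{\Re P(j(\beta+ik))}{j\beta}\Bigr\}.
\end{equation}
For $\beta=0$ it is at most $c_*$, provided $|1-j^2k^2|>\eps$ for all odd $j$.
\end{theorem}

\begin{proof}
Take $\gamma=\beta_*$. The tail $\mu$ is the sum of the images of $\nu|_{[0,\beta_*)}$ under $s\mapsto s+ik$ and $s\mapsto s-ik$. It has no mass on the imaginary axis, and
\begin{equation}\label{lines}
\Lambda_n\subset\{s+ijk:\ j\text{ odd},\ |j|\le n,\ n\beta\le s<\beta_*\}.
\end{equation}
So $\Lambda$ lies in the union of the segments $\{s+ijk:|j|\beta\le s\le\beta_*\}$ with $|j|$ admissible, which is a closed set. By assumption, $\Re P(z)-c\Re z$ is negative at the left end of each segment. By Lemma \ref{mono} it is negative on the whole segment. Hence $\kappa$ exists and Theorem \ref{main} applies.
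\end{proof}

\section{Position and shape of the front}

In this section we show that the fastest harmonic does carry a front. We keep the data \eqref{data}, now with $k>0$. The function
\[
\omega(x)=-a'(x)/a(x)-\beta
\]
is non-negative and non-increasing, because $a$ is log-convex, and it tends to $0$. We assume:
\begin{itemize}
\item[(H1)] $\omega(x)\log a(x)\to0$ as $x\to\infty$.
\item[(H2)] The maximum $\lambda$ of $\lambda_j$ over the admissible $j$ exceeds $c_*\beta$, and it is attained at only one index $m$.
\end{itemize}
Put $z_m=mz_0$. The amplitude of this harmonic is found from the triangular system
\begin{equation}\label{f}
\dot f_n=P(nz_0)f_n-{\sum}'f_{n_1}f_{n_2}f_{n_3},\qquad f_1(0)=1,\quad f_n(0)=0\ \ (1<n\le m).
\end{equation}
By (H2) and induction, $f_n=O(e^{n\lambda't})$ for $n<m$, whenever $\lambda'$ exceeds all $\lambda_j$ with $j<m$. Taking $\lambda'<\lambda$, we see that there is a number $A_m$ with
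\begin{equation}\label{Am}
f_m(t)=A_me^{P(z_m)t}+O(e^{m\lambda't}).
\end{equation}
Our last assumption is
\begin{itemize}
\item[(H3)] $A_m\ne0$.
\end{itemize}
Finally we define
\[
X_\eta(t)=\sup\{x:|u(x,t)|\ge\eta\},\qquad
\zeta(x,t)=A_m\,a(x)^me^{P(z_m)t-imkx}.
\]

\begin{theorem}\label{front}
Assume \eqref{data} with $k>0$, and (H1)--(H3).
\begin{itemize}
\item[i)] For every sufficiently small $\eta>0$ there is a $C_\eta$ such that for all large $t$,
\[
C_\eta^{-1}e^{-\lambda t}\le a(X_\eta(t))\le C_\eta e^{-\lambda t}.
\]
\item[ii)] If $t_n\to\infty$ and $\zeta(x_n,t_n)\to\zeta_0\ne0$, then $u(x_n+x,t_n+t)$ converges locally uniformly to a bounded solution $W\not\equiv0$ of \eqref{SH} on $\mathbb R^2$, which depends only on $\eps$, $z_m$ and $\zeta_0$. For $\beta>0$, $W$ is periodic in time in the frame moving with speed $\lambda/\beta$. For $\beta=0$, it has the period $2\pi/(mk)$ in $x$.
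\end{itemize}
\end{theorem}

\begin{remark}
Condition (H1) holds for $e^{-\beta x}$, $x^{-\alpha}$, $1/\log x$, and for $e^{-x^\alpha}$ with $\alpha<\frac12$. By Lemma \ref{amp}, (H3) is automatic if $\beta=0$ or $m\le7$, and it can fail only for countably many $z_0$. A tie $\lambda_j=\lambda_{j'}$ with $j\neq j'$ is a non-trivial polynomial condition on $(\beta,k)$, and also on $k$ alone when $\beta=0$. So, given (H1) and $\lambda>c_*\beta$, the theorem applies to almost every $(\beta,k)$, and for $\beta=0$ to all but countably many $k$.
\end{remark}

\begin{examples}
a) Let $a=x^{-\alpha}$. If an odd multiple of $k$ lies in the unstable band $|1-\ell^2|<\eps$, then $\lambda>0$. Outside the countable set just mentioned, $X_\eta(t)$ is then of exact order $e^{\lambda t/\alpha}$. For $k=1$ one has $m=1$ and $\lambda=\eps^2$. If all odd multiples avoid the closed band, the speed is at most $c_*$ by Theorem \ref{cm}.

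b) Let $a=e^{-\beta x}$ with $0<\beta<\beta_*$. Then i) says that $X_\eta(t)=(\lambda/\beta)t+O(1)$, so \eqref{speed} is attained. By \eqref{ReP}, we have $\lambda_j/\beta\le G(j\beta)/(j\beta)\le c_\beta$ for admissible $j$. Equality holds throughout exactly when $j=1$ and $k^2=1+3\beta^2$.

c) Let $\eps\le\frac12$, $a=e^{-\beta x}$ with $0<\beta<\beta_*/3$, and $k^2=\frac19+3\beta^2$. Then
\[
\Re P(3z_0)=G(3\beta),\qquad \Re P(z_0)=G(\beta)-\tfrac{64}{81}<0,
\]
since $G(\beta)\le G(\beta_*)\le2\eps^2$. As $G(s)/s$ decreases on $(0,\beta_*]$, we have $m=3$. The front moves with speed $G(3\beta)/(3\beta)$, which tends to infinity as $\beta\to0$. For the linearized equation, the proof of Theorem \ref{main} goes through with $q=0$ and with $\mu_1$ alone, so that $\Lambda$ is replaced by $\{z_0,\bar z_0\}$. It bounds the speed by $c_*$.
\end{examples}

\begin{proof}[Proof of Theorem \ref{front}]
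Take $\gamma=\beta_*$. Fix $c>c_*$ with $\sigma:=\lambda-c\beta>0$, and then $\theta\in(m\beta,\beta_*)$ with $c\theta>G(\theta)$. Both can be chosen in terms of $\eps$ and $z_m$ alone. Let $\sigma_0$ be the largest of $m\sigma/(m+2)$ and the numbers $\lambda_j-c\beta$ with $j\ne m$ admissible. Then $0<\sigma_0<\sigma$; when $\beta=0$, this uses $\lambda_j\to-\infty$.

At a point $z=s+ijk$ as in \eqref{lines}, Lemma \ref{mono} bounds $\Re P(z)-cs$ by the larger of $0$ and $|j|(\lambda_{|j|}-c\beta)$. Therefore
\begin{equation}\label{gap}
\Re P(z)-cs\le\begin{cases}m\sigma&\text{if }n=|j|=m,\\ n\sigma_0&\text{otherwise.}\end{cases}
\end{equation}
So we take $h_m=m\sigma$, and $h_n=n\sigma_0$ for $n\ne m$. Fix $\sigma_1\in(\sigma_0,\sigma)$ and put $\lambda'=\sigma_1+c\beta<\lambda$. Induction in \eqref{K} gives
\begin{equation}\label{Klow}
K_n(t)\le Ce^{n\sigma_1t}\quad(n<m),\qquad K_m(t)\le Ce^{m\sigma t}.
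\end{equation}
Choose $B$ larger than $1$, than $1/(\sigma-\sigma_0)$ and than this $C$. A second induction gives
\begin{equation}\label{Kall}
K_n(t)\le b_ne^{n\sigma t}\qquad\text{for all }n .
\end{equation}

The leading edge will be described by the real function
\[
\UU(\zeta)=\sum g_{pp'}\,\zeta^p\bar\zeta^{p'} .
\]
The sum runs over $p,p'\ge0$ with $p+p'$ odd and $(p+p')m\beta<\beta_*$. We set $g_{10}=g_{01}=1$. For $p+p'\ge3$ we require that
\begin{equation}\label{g}
\bigl(pP(z_m)+p'P(\bar z_m)-P(pz_m+p'\bar z_m)\bigr)g_{pp'}
\end{equation}
be equal to the coefficient of $\zeta^p\bar\zeta^{p'}$ in $-\UU^3$. By \eqref{gap} with $n=(p+p')m$, the bracket has real part at least $\sigma-\sigma_0>1/B$. Hence $\sum_{p+p'=r}|g_{pp'}|\le2^rb_r$. By \eqref{catalan} the series converges for small $\zeta$, and
\[
\UU(\zeta)=2\Re\zeta+O(|\zeta|^3).
\]
Note that $\UU$ depends only on $\eps$ and $z_m$. Both parts of the theorem will follow from one estimate.

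\begin{lemma}\label{edge}
There are $\rho_0>0$ and $C$ with the following property. Let $T\to\infty$ along a sequence, and let $a(x_T)e^{\lambda T}\to\rho\in(0,\rho_0]$. Then, uniformly in $x\ge x_T+1$,
\begin{equation}\label{edgeeq}
|u(x,T)-\UU(\zeta(x,T))|\le C\rho\,e^{-\theta(x-x_T)}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We will use repeatedly that for $y\ge0$,
\begin{equation}\label{ratio}
e^{-\beta y-\omega(x)y}\le a(x+y)/a(x)\le e^{-\beta y}.
\end{equation}
Put $\xi_0=x_T-cT$ and $\omega_0=\omega(\xi_0)$. We first check that
\begin{equation}\label{start}
\xi_0\to\infty,\qquad T\omega_0\to0,\qquad a(\xi_0)e^{\sigma T}\to\rho .
\end{equation}
Define $\xi'$ by $a(\xi')=2\rho e^{-\sigma T}$. Then $\xi'\to\infty$, and $T\omega(\xi')\to0$ by (H1). By \eqref{ratio}, $a(\xi'+cT)e^{\lambda T}\to2\rho$, so $\xi'<\xi_0$ for large $T$. This gives the first two claims, and the third then follows from \eqref{ratio}.

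With $L=2(1+\beta_*+k)^4$ we have $[\mu]_{\xi_0}\le La(\xi_0)\le2L\rho e^{-\sigma T}$ for large $T$. Take $\rho_0$ so small that \eqref{catalan} applies to $r=2L\rho_0$, and that the series $\UU$ converges absolutely for $|\zeta|\le|A_m|(2\rho_0)^m$. By \eqref{Kall}, Proposition \ref{approx} applies with $M=4L\rho_0$ and $N(t)\le4L\rho$. It gives \eqref{edgeeq} with $U(x,T)$ in place of $\UU(\zeta(x,T))$.

For $x\ge x_T$ we have $|U_n(x,T)|\le b_n(2L\rho)^n$, which is summable. It therefore suffices to show, for each fixed $n$ with $n\beta<\beta_*$, that
\begin{equation}\label{termwise}
U_n(x,T)-\sum_{(p+p')m=n}g_{pp'}\,\zeta(x,T)^p\,\overline{\zeta(x,T)}^{\,p'}\to0
\end{equation}
uniformly in $x\ge x_T$. For the other $n$, both terms vanish. From here on, constants may depend on $n$ but not on $x$ or $T$.

Fix $x\ge x_T$. For $0\le t\le T$ and odd $j$ with $|j|\le n$, let
\[
F_{n,j}(t)=a(x)^{-n}\int_{\Im z=jk}e^{-x\Re z}\,\dd\mu_n(t),
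\qquad\text{so that}\qquad
U_n=a(x)^n\sum_je^{-ijkx}F_{n,j}.
\]
From \eqref{rec} we get
\begin{equation}\label{F}
\dot F_{n,j}=P(n\beta+ijk)F_{n,j}-{\sum}'\sum_{j_1+j_2+j_3=j}F_{n_1,j_1}F_{n_2,j_2}F_{n_3,j_3}+E_{n,j},
\end{equation}
where, with $s=\Re z$ and both integrals taken over the line $\Im z=jk$,
\[
a(x)^nE_{n,j}=\int\bigl(P(z)-P(n\beta+ijk)\bigr)e^{-sx}\,\dd\mu_n+\int1_{\{s\ge\beta_*\}}\,e^{-sx}\,\dd\tau_n .
\]
The factor multiplying $e^{-sx}$ is at most $C(s-n\beta)$ in modulus in both integrals, because $\mu_n$ is carried by $S$ and $n\beta<\beta_*$. On the line in question $|\mu|^{*n}\le2^n\nu^{*n}$. Furthermore,
\[
\int e^{-s(x-ct)}\dd\nu^{*n}=a(x-ct)^n,\qquad
\int(s-n\beta)e^{-s(x-ct)}\dd\nu^{*n}=n\,\omega(x-ct)\,a(x-ct)^n .
\]
Since $x-ct\ge\xi_0$, \eqref{ratio} and \eqref{start} give $a(x-ct)\le2a(x)e^{c\beta t}$. Now \eqref{dom}, \eqref{Klow} and \eqref{Kall} yield
\begin{equation}\label{FE}
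|F_{n,j}|\le Ce^{n\lambda t},\qquad|E_{n,j}|\le C\omega_0e^{n\lambda t},
\qquad\text{with $\lambda'$ in place of $\lambda$ if $n<m$.}
\end{equation}
In the same way $F_{1,\pm1}(0)=1+O(\omega_0)$. The other initial values are zero.

Let $Z(t)=A_me^{P(z_m)t}$. Put $\varphi_{n,j}=g_{pp'}Z^p\bar Z^{p'}$ if $n=(p+p')m$ and $j=(p-p')m$, and $\varphi_{n,j}=0$ if $(n,j)$ is not of this form. By \eqref{g}, these functions solve \eqref{F} with $E_{n,j}=0$. We claim that on $[0,T]$,
\begin{equation}\label{claim}
|F_{n,j}(t)-\varphi_{n,j}(t)|\le C\bigl(e^{-(\lambda-\lambda')t}+T\omega_0\bigr)e^{n\lambda t}.
\end{equation}
There are three cases.

For $n<m$ we have $\varphi_{n,j}=0$, and the claim is contained in \eqref{FE}.

For $n=j=m$, note that the equations for the $F_{n,n}$ with $n\le m$ form a closed system, which is \eqref{f} up to the errors $E_{n,n}$. For $n<m$ we have $\Re P(nz_0)<n\lambda'$, so Duhamel's formula and induction give $|F_{n,n}-f_n|\le C\omega_0e^{n\lambda't}$. One more application gives $|F_{m,m}-f_m|\le C\omega_0(1+t)e^{m\lambda t}$. With \eqref{Am}, this proves \eqref{claim}. The case $n=-j=m$ is the complex conjugate.

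In all remaining cases \eqref{gap} gives $\Re P(n\beta+ijk)<n\lambda'$. By induction on $n$ and by \eqref{FE}, the forcing term in the equation for $F_{n,j}-\varphi_{n,j}$ is bounded by the right side of \eqref{claim}. The initial value is $O(1)$. Duhamel's formula again gives \eqref{claim}.

We now set $t=T$ in \eqref{claim}, multiply by $a(x)^ne^{-ijkx}$ and sum over $j$. Since $a(x)e^{\lambda T}\le2\rho$ and $T\omega_0\to0$, this gives \eqref{termwise} and proves the lemma.
\end{proof}

We return to the theorem and prove i). For $\rho\le\rho_0$ define $x_T$ by $a(x_T)=\rho e^{-\lambda T}$. By \eqref{edgeeq},
\[
|u(x,T)|\le C'\rho+o(1)\qquad\text{for }x\ge x_T+1,
\]
with $C'$ independent of $\rho$. Given $\eta$, choose $\rho$ with $C'\rho<\eta$. Then $X_\eta(T)\le x_T+1$ for large $T$.

For the opposite inequality, fix a (possibly different) $\rho\le\rho_0$ such that $|\UU(\zeta)-2\Re\zeta|\le\frac12|\zeta|$ for $|\zeta|\le|A_m|\rho^m$. Since $\theta>m\beta$, there is a $y_0\ge1$ with
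\[
C\rho e^{-\theta y}\le\tfrac12|A_m|\rho^me^{-m\beta y}\qquad\text{for }y\ge y_0 .
\]
For each $T$ choose $y\in[y_0,y_0+2\pi/(mk)]$ such that $\zeta(x_T+y,T)>0$. By \eqref{ratio}, this number equals $|A_m|\rho^me^{-m\beta y}+o(1)$. Then \eqref{edgeeq} gives
\[
u(x_T+y,T)\ge|A_m|\rho^me^{-m\beta y}-o(1).
\]
Hence $X_\eta(T)\ge x_T$ for all small $\eta$ and all large $T$. As $a$ is decreasing, the two inequalities and \eqref{ratio} prove i).

To prove ii), note that the translates $u(x_n+x,t_n+t)$ are uniformly bounded and equicontinuous on compact sets. Any limit point $W$ is a bounded solution on $\mathbb R^2$. By assumption, $a(x_n)e^{\lambda t_n}$ tends to some $\rho_\infty>0$. Fix $t$ with $\rho_\infty e^{\sigma t}\le\rho_0$, and apply Lemma \ref{edge} with $T=t_n+t$ and $x_T=x_n+ct$. In the limit we find, for some $C$, $\bar t$ and $\bar x$,
\begin{equation}\label{class}
\bigl|W(x,t)-\UU\bigl(\zeta_0e^{-z_mx+P(z_m)t}\bigr)\bigr|\le Ce^{-\theta(x-ct)}
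\qquad\text{for }t\le\bar t,\ x\ge ct+\bar x .
\end{equation}
Since $\theta>m\beta$, this implies $W\not\equiv0$.

At most one bounded solution on $\mathbb R^2$ satisfies an estimate of the form \eqref{class}. Indeed, choose $\theta'\in(0,\theta)$ with $c\theta'>G(\theta')$. The difference of two such solutions, multiplied by $e^{\theta'(x-ct)}$, stays bounded in $L^2$ as $t\to-\infty$. Lemma \ref{compare}, with $R=0$ and with the initial time tending to $-\infty$, shows that this difference vanishes.

So the whole sequence converges, and $W$ depends only on $\eps$, $z_m$ and $\zeta_0$. Finally, if $e^{-z_mx'+P(z_m)t'}=1$, then $W(x+x',t+t')$ also satisfies \eqref{class}, with other constants, and so it equals $W$. This gives the stated periodicities.
\end{proof}

\section{An extension to other equations}\label{other}

The proof of Theorem \ref{main} uses little of the structure of \eqref{SH}. Let $u$ be a bounded solution of
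\[
\partial_tu=P(\partial_x)u+f(u),
\]
where $P$ is now any real polynomial of even degree $2d$ with $\Re P(i\ell)\to-\infty$ as $|\ell|\to\infty$. Let $f(u)=\sum_{p\ge2}\alpha_pu^p$ be a real polynomial with $f'\le D$ on $\mathbb R$. Put
\[
G(s)=D+\max_\ell\Re P(-s+i\ell),
\]
and replace the exponent $4$ by $2d$ in $[\,\cdot\,]_\xi$. Let $\Lambda$ consist of all finite sums of points of $\operatorname{supp}\mu$ which lie in $S$, or only of the odd sums if $f$ is odd. \emph{If $\mu$ has no mass on the imaginary axis, if $c>G(\gamma)/\gamma$ is positive, and if $\Re P(-z)\le c\Re z-\kappa$ on $\Lambda$ for some $\kappa>0$, then \eqref{result} holds.}

The proof needs three changes. In Lemma \ref{compare}, the potential $q=-(f(u)-f(V))/(u-V)$ is bounded and at least $-D$, which accounts for the term $D$ in $G$; the exponent $1/8$ becomes $1/(4d)$. In \eqref{rec}, $P(z)$ becomes $P(-z)$, and
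\[
\tau_n=-\sum_p\alpha_p\sum_{n_1+\dots+n_p=n}\mu_{n_1}*\dots*\mu_{n_p}.
\]
Lastly, the $b_n$ are the Taylor coefficients of the solution $y(r)$ of $y=r+\kappa'^{-1}\sum_p|\alpha_p|y^p$ with $y(0)=0$. This series converges for small $r$, which suffices because $[\mu]_{\xi_0}\to0$.

As an illustration, consider \eqref{GL} with the tail $a(x)\cos kx$, where $k>1$ and $a$ is as in \eqref{data}. Take $\gamma=1$ and $c>2$. On $\Lambda$ we have $\Re P(-z)-c\Re z\le(1-\Re z)^2-k^2\le1-k^2$. So the speed is at most $2$, however slowly $a$ decays. Comparison with the positive tail $a(x)$ cannot give this, since that tail accelerates when it decays more slowly than every exponential \cite{HR}.

\appendix
\section*{Appendix: The dispersion relation and the amplitude $A_m$}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

Here $P$ is again the polynomial of \eqref{SH}. We first prove the monotonicity used in Theorems \ref{cm} and \ref{front}.

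\begin{lemma}\label{mono}
Let $c>c_*$, $\ell\in\mathbb R$ and $h(s)=\Re P(s+i\ell)-cs$. If $0\le s_1\le s_2\le\beta_*$ and $h(s_2)\ge0$, then $h(s_1)\ge h(s_2)$.
\end{lemma}

\begin{proof}
It suffices to show that $h'(s)<0$ at every $s\in[0,\beta_*]$ where $h(s)\ge0$. Write $b=\beta_*$ and $\Delta=\ell^2-1-3s^2$. By \eqref{ReP}, at such a point
\[
\Delta^2\le G(s)-c_*s,\qquad h'(s)=G'(s)+12s\Delta-c .
\]
With $\Sigma=s^2+sb+b^2$, the relations \eqref{star} give
\[
G(s)-c_*s=(b-s)^2(4+8s^2+16sb+24b^2),\qquad c_*-G'(s)=(b-s)(8+32\Sigma).
\]
Since $s^2\le sb\le\Sigma/3$, we have
\[
144s^2(4+8s^2+16sb+24b^2)\le144(4s^2+48s^2b^2)\le192\Sigma+768\Sigma^2\le(8+32\Sigma)^2 .
\]
Thus $12s|\Delta|\le c_*-G'(s)$, and $h'(s)\le c_*-c<0$.
\end{proof}

We next turn to condition (H3).

\begin{lemma}\label{amp}
Assume (H2). Then $A_m$ is the value at $z_0$ of a rational function which depends only on $\eps$ and $m$ and is not identically zero. If $\beta=0$ or $m\le7$, then $A_m\ne0$.
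\end{lemma}

\begin{proof}
Clearly $A_1=1$. Let $m=2r+1\ge3$. For a partition $\pi=(j_1,\dots,j_p)$ of $m$ into odd parts, put
\[
f_\pi=\prod_if_{j_i},\qquad P_\pi=\sum_iP(j_iz_0),\qquad D_\pi=P(mz_0)-P_\pi .
\]
By \eqref{f}, $\dot f_\pi=P_\pi f_\pi-\sum_{\pi'}n_{\pi\pi'}f_{\pi'}$. Here $\pi'$ runs over the partitions obtained by splitting one part of $\pi$ into three odd parts, and the $n_{\pi\pi'}$ are positive integers.

For $\pi\ne(m)$, (H2) gives $\Re D_\pi>0$, and $\hat f_\pi=\int_0^\infty e^{-P(mz_0)t}f_\pi\,\dd t$ converges. Integrating the equations, we find
\[
D_\pi\hat f_\pi=f_\pi(0)-\sum_{\pi'}n_{\pi\pi'}\hat f_{\pi'},\qquad A_m=-\sum_{\pi'}n_{(m)\pi'}\hat f_{\pi'} .
\]
Now $f_\pi(0)=1$ for $\pi=(1,\dots,1)$, and $f_\pi(0)=0$ otherwise. Therefore
\begin{equation}\label{chains}
A_m=(-1)^r\sum\ \prod_{i=1}^r\frac{n_{\pi_{i-1}\pi_i}}{D_{\pi_i}},
\end{equation}
summed over all chains of splittings from $\pi_0=(m)$ to $\pi_r=(1,\dots,1)$.

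The right side is rational in $z_0$. For large real $z_0$ one has $D_\pi\sim-(m^4-\sum_ij_i^4)z_0^4<0$. So all terms have the same sign there, and the function is not identically zero.

If $\beta=0$, each $D_\pi$ is real, hence positive, and $A_m\ne0$. For $m=3$ and $m=5$ there is only one chain. For $m=7$ there are two, which differ only in $\pi_1$, namely $(5,1,1)$ or $(3,3,1)$. A positive combination of the two numbers $1/D_{\pi_1}$ has positive real part, so again $A_m\ne0$.
\end{proof}

\begin{thebibliography}{GIMS}\small
\bibitem[ACR]{ACR} Avery, M., P. Carter, and B. de Rijk: Selection of pushed pattern-forming fronts in the FitzHugh--Nagumo system. arXiv:2603.24851 (2026).
\bibitem[AHS]{AHS} Avery, M., M. Holzer, and A. Scheel: Selection mechanisms in front invasion. arXiv:2512.07764 (2025).
\bibitem[AS]{AS} Avery, M. and A. Scheel: Universal selection of pulled fronts. Comm. Amer. Math. Soc. \textbf{2}, 172--231 (2022).
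\bibitem[AW]{AW} Aronson, D. and H.F. Weinberger: Multidimensional nonlinear diffusion arising in population genetics. Adv. Math. \textbf{30}, 33--76 (1978).
\bibitem[B]{B} Bramson, M.: Convergence of solutions of the Kolmogorov equation to travelling waves. Mem. Amer. Math. Soc. \textbf{44}, No. 285 (1983).
\bibitem[CE1]{CE1} Collet, P. and J.-P. Eckmann: The existence of dendritic fronts. Commun. Math. Phys. \textbf{107}, 39--92 (1986).
\bibitem[CE2]{CE2} Collet, P. and J.-P. Eckmann: \emph{Instabilities and Fronts in Extended Systems}. Princeton University Press (1990).
\bibitem[CE3]{CE3} Collet, P. and J.-P. Eckmann: Proof of the marginal stability bound for the Swift--Hohenberg equation and related equations. arXiv:nlin/0005024 (2000).
\bibitem[DL]{DL} Dee, G. and J. Langer: Propagating pattern selection. Phys. Rev. Lett. \textbf{50}, 383--386 (1983).
\bibitem[ES]{ES} Eckmann, J.-P. and G. Schneider: Non-linear stability of modulated fronts for the Swift--Hohenberg equation. Commun. Math. Phys. \textbf{225}, 361--397 (2002).
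\bibitem[ESvS]{ESvS} Ebert, U., W. Spruijt, and W. van Saarloos: Pattern forming pulled fronts: bounds and universal convergence. Physica D \textbf{199}, 13--32 (2004).
\bibitem[EW]{EW} Eckmann, J.-P. and C.E. Wayne: Propagating fronts and the center manifold theorem. Commun. Math. Phys. \textbf{136}, 285--307 (1991).
\bibitem[FHS]{FHS} Faye, G., M. Holzer, and A. Scheel: Linear spreading speeds from nonlinear resonant interaction. Nonlinearity \textbf{30}, 2403--2442 (2017).
\bibitem[G]{G} Grenier, E.: On the nonlinear instability of Euler and Prandtl equations. Comm. Pure Appl. Math. \textbf{53}, 1067--1091 (2000).
\bibitem[GIMS]{GIMS} Giga, Y., K. Inui, A. Mahalov, and J. Saal: Global solvability of the Navier--Stokes equations in spaces based on sum-closed frequency sets. Adv. Differential Equations \textbf{12}, 721--736 (2007).
\bibitem[HR]{HR} Hamel, F. and L. Roques: Fast propagation for KPP equations with slowly decaying initial conditions. J. Differential Equations \textbf{249}, 1726--1745 (2010).
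\bibitem[vS]{vS} van Saarloos, W.: Front propagation into unstable states. Phys. Rep. \textbf{386}, 29--222 (2003).
\end{thebibliography}

\end{document}
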